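\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Snakes in the box do not meet the volume bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum diameter of a strongly connected subcomplex of the $n$-dimensional cross-polytope is the length of a longest induced path in the $n$-cube, a quantity studied since 1958 as the snake-in-the-box problem. A volume argument bounds it by $(\frac12+o(1))2^n$. For simplicial complexes of fixed dimension the corresponding volume bound is asymptotically sharp. We prove that here it is not: for large $n$, a snake has fewer than $(\frac12-10^{-5})2^n$ vertices. We also prove a structure theorem behind this gap. In an induced subgraph of the cube with bounded degree and density $\frac12-o(1)$, almost every vertex lies in a component of bounded size.
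\end{abstract}

\section{Introduction}
A pure simplicial complex is \emph{strongly connected} if its \emph{dual graph} is connected, where the dual graph joins two facets whenever they share a face of codimension one. The diameter of the complex is the diameter of this graph. The basic upper bound on the diameter comes from volume. A shortest path in the dual graph is induced, so each of its steps uses up many faces of codimension one, and the supply of such faces is limited. This paper concerns the question of when that bound gives the right first-order term.

Santos \cite{SantosSurvey} raised the extremal problem for arbitrary complexes in connection with the Hirsch conjecture, which he had disproved in \cite{Santos}. For a $d$-dimensional complex on $v$ vertices his volume bound is $\frac1d\binom vd$. When $d$ is fixed the problem is now solved. After work of Criado and Santos \cite{CriadoSantos} and Criado and Newman \cite{CriadoNewman}, Bohman and Newman \cite{BohmanNewman} showed by a random greedy construction that the volume bound is asymptotically sharp. This can also be derived from \cite{DLR}. Glock, Parczyk, Rathke and Szab\'o \cite{GPRS} then found the exact value for large $v$.

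For polytopes, however, the decisive case is the one in which the number of vertices is twice the size of a facet \cite{KleeWalkup}, so that the dimension grows with the number of vertices. The standard complex with these parameters is the boundary of the $n$-dimensional cross-polytope. It has $2n$ vertices and $2^n$ facets, and its dual graph is the cube $Q_n$. Let $H_{cp}(n)$ denote the maximum diameter of a strongly connected $(n-1)$-dimensional subcomplex of it. Just as the problem for arbitrary complexes asks for a longest induced path in a Johnson graph, $H_{cp}(n)$ is the length of a longest induced path in $Q_n$. The facets on an induced path of length $\ell$ contain $n+(n-1)\ell$ of the $n2^{n-1}$ faces of codimension one, so the volume bound now reads
\[H_{cp}(n)\le \frac{n}{n-1}\left(2^{n-1}-1\right)=\left(\frac12+o(1)\right)2^n.\]

This case of the problem is much the older one. Induced paths and cycles in $Q_n$ are called \emph{snakes}, and they were introduced by Kautz \cite{Kautz} as error-detecting codes. Evdokimov \cite{Evdokimov} proved that a snake can contain a constant fraction of the cube, and Abbott and Katchalski \cite{AbbottKatchalski} constructed snakes with $\frac{77}{256}2^n$ vertices. The upper bound has been lowered many times, see for example \cite{DanzerKlee,Douglas,Solovjeva,Snevily}. Z\'emor \cite{Zemor} obtained
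\[\left(1-\frac{1}{89\sqrt n}+O\left(\frac1n\right)\right)2^{n-1}.\]
To our knowledge, every previous upper bound has the same first-order term as the volume bound, and it has remained open whether a snake can fill asymptotically half of the cube. Our main theorem answers this question.

\begin{theorem}\label{maintheorem}
For $n$ large enough, every induced path or cycle in $Q_n$ has fewer than $(\frac12-10^{-5})2^n$ vertices. Therefore
\[H_{cp}(n)<\left(\frac12-10^{-5}\right)2^n.\]
\end{theorem}

The obstruction is not the degree condition alone, since for $n\ge 2$ one can choose exactly half of the vertices of $Q_n$ so that they induce disjoint $4$-cycles. What fails is connectivity, and it fails for every bound on the degree. Chung, F\"uredi, Graham and Seymour \cite{CFGS} showed that a set of more than half of the vertices of $Q_n$ induces a subgraph of unbounded degree, and Huang \cite{Huang} found the sharp bound $\sqrt n$. Our second theorem describes the subgraphs of bounded degree whose density is close to this threshold.

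\begin{theorem}\label{structuretheorem}
For every $\Delta\ge1$ and $\epsilon>0$ there is $\eta>0$ such that the following holds for $n$ large enough. If $S\subseteq Q_n$ induces a subgraph of maximum degree at most $\Delta$ and $|S|\ge(\frac12-\eta)2^n$, then all but $\epsilon 2^n$ vertices of $S$ lie in components that are contained in subcubes of dimension at most $\Delta4^{\Delta-1}$.

In particular, there is $c(\Delta)>0$ such that for large $n$ every connected induced subgraph of $Q_n$ of maximum degree at most $\Delta$ has at most $(\frac12-c(\Delta))2^n$ vertices.
\end{theorem}

Section~2 sets up the argument and describes the main difficulty. We prove Theorem~\ref{maintheorem} in Section~3 and Theorem~\ref{structuretheorem} in Section~4. Section~5 contains some remarks and open questions.

\section{Sets close to the volume bound}
We identify $Q_n$ with $\mathbb F_2^n$. For a vertex $x$ and a \emph{direction} $a\in[n]$, we write $x^a$ for the neighbor of $x$ that differs from it in coordinate $a$. If $y$ is a common neighbor of distinct vertices $s$ and $t$, then $s$ and $t$ have exactly one other common neighbor, namely $y+s+t$.

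Let $S\subseteq Q_n$ induce a subgraph of maximum degree at most $\Delta$. We split the remaining vertices into two sets. Let $T$ be the set of vertices outside $S$ that have fewer than $n/(\Delta+2)$ neighbors outside $S$, and let
\[W=Q_n\setminus(S\cup T).\]

\begin{lemma}\label{partition}
The set $T$ induces a subgraph of maximum degree at most $\Delta$, and
\[|W|\le(\Delta+2)\left(2^n-2|S|+\frac{\Delta|S|}{n}\right).\]
\end{lemma}
\begin{proof}
Suppose that $y_0\in T$ has distinct neighbors $y_1,\dots,y_{\Delta+1}$ in $T$. For each direction $k$, the vertex $y_0^k$ is adjacent to $y_1^k,\dots,y_{\Delta+1}^k$, so these $\Delta+2$ vertices are not all in $S$. Summing over $k$, we see that some $y_j$ has at least $n/(\Delta+2)$ neighbors outside $S$. This contradicts the definition of $T$.

At least $(n-\Delta)|S|$ edges leave $S$. Hence the sum of the degrees in the subgraph induced by $Q_n\setminus S$ is at most $n(2^n-|S|)-(n-\Delta)|S|$. Each vertex of $W$ contributes at least $n/(\Delta+2)$ to this sum.
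\end{proof}

So if $S$ is close to the volume bound, then the cube splits into two induced subgraphs of bounded degree and a small set $W$. If $W$ were empty we would be done. Indeed, color each vertex of $S$ by its parity and each vertex of $T$ by the opposite of its parity. The edges whose ends get different colors are exactly those inside $S$ or inside $T$, so the coloring is a Boolean function of sensitivity at most $\Delta$. By a theorem of Simon \cite{Simon}, such a function depends on boundedly many coordinates, and therefore $S$ has only small components.

The same reasoning shows that there is a vertex of $W$ close to every stretch of a long snake. This does not force $W$ to be large, because a single vertex has $n$ neighbors and may serve many different stretches. Our task is to show that such sharing cannot save more than a constant factor overall. The intuition is that sharing propagates. If $y\in W$ separates many neighbors $s$ of one kind from many neighbors $t$ of another kind, then nearly all of the vertices $y+s+t$ have to be in $W$ as well. These vertices can be shared in their turn, and the multiplicities can vary over many scales. We control all of the scales at once by considering a distribution of maximum entropy.

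\section{Proof of Theorem \ref{maintheorem}}
The following is our key lemma. In it, $V$ is an arbitrary set of vertices.

\begin{lemma}\label{keylemma}
Let $A,B,V\subseteq Q_n$ with $A\cap B=\emptyset$. Suppose that for each vertex of $A\cup B$ at most $r$ of its neighbors are declared \emph{exceptional}, in such a way that every common neighbor of any $s\in A$ and $t\in B$ either belongs to $V$ or is exceptional for $s$ or for $t$. If there are $m$ disjoint pairs $\{s,t\}$ with $s\in A$ and $t\in B$, each having a common neighbor in $V$, then
\[m\le 2r|V|+\sqrt{m|V|}.\]
In particular, $m\le4r|V|$ if $r\ge1$, while $m\le7|V|$ if $r=2$ and $m\le12|V|$ if $r=4$.
\end{lemma}

The case $r=0$ is closely related to a theorem of Lehman and Ron \cite{LehmanRon}, which routes a containment matching between two levels of the cube along vertex-disjoint chains. We need the version with exceptional neighbors, and we prove it in Section~\ref{keyproof}. Its first use is to keep $W$ from lying between $S$ and $T$.

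\begin{lemma}\label{separation}
Let $\Delta\ge1$ and let $S,T,W$ be as in Section~2. There is a set $U\subseteq S\cup T$ such that no vertex of $W$ has both a neighbor in $S\setminus U$ and a neighbor in $T\setminus U$. Moreover $|U|\le4\Delta|W|$, and $|U|\le7|W|$ if $\Delta=2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{keylemma} with $A=S$, $B=T$, $V=W$ and $r=\Delta$. The exceptional neighbors of a vertex of $S$ are its neighbors in $S$, and those of a vertex of $T$ are its neighbors in $T$. This bounds the size of a matching in the bipartite graph that joins $s\in S$ to $t\in T$ when they have a common neighbor in $W$. By K\H{o}nig's theorem the graph has a vertex cover $U$ obeying the same bound.
\end{proof}

Now let $S=\{x_0,x_1,\dots,x_\ell\}$ be an induced path, and let $a_i$ be the direction of the edge $x_{i-1}x_i$. Throughout, we consider only indices at distance at least $20$ from both ends of the path. Since the path is induced, it has the following properties.
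\begin{enumerate}
\item[(P1)] We have $x_i^k\in S$ if and only if $k\in\{a_i,a_{i+1}\}$.
\item[(P2)] The directions $a_i,a_{i+1},a_{i+2}$ are distinct.
\item[(P3)] We cannot have both $a_{i+3}=a_i$ and $a_{i+4}=a_{i+1}$, as $x_{i-1}$ would then be adjacent to $x_{i+4}$.
\end{enumerate}
Call an index $i$ \emph{fresh} if $a_{i+3}\notin\{a_{i-1},a_i\}$. Call it \emph{branching} if it is fresh and one of the following holds:
\begin{enumerate}
\item[(a)] $a_{i+4}\ne a_{i+1}$;
\item[(b)] $a_{i+4}=a_{i+1}$, $a_{i+5}\ne a_i$ and $a_{i+6}\ne a_{i+2}$.
\end{enumerate}

\begin{lemma}\label{branching}
Among any nine consecutive indices, at least one is branching. If $i$ is branching, then the vertex $z_i=x_i^{a_{i+3}}$ lies outside $S$, and it has three distinct neighbors outside $S$, each of which is adjacent to one of $x_{i-1},\dots,x_{i+5}$.
\end{lemma}
\begin{proof}
By (P2) and (P3),
\begin{equation}\label{eq:fresh}
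a_{i+3}=a_i\quad\Rightarrow\quad i+1\text{ is fresh}.
\end{equation}
Suppose that none of $j,\dots,j+4$ is fresh. By \eqref{eq:fresh} we have $a_{i+3}=a_{i-1}$ for $i=j,\dots,j+3$. Then the directions $a_{j-1},\dots,a_{j+6}$ cancel in pairs, so $x_{j-2}=x_{j+6}$, which is impossible. Hence one of any five consecutive indices is fresh.

Let $i$ be fresh and suppose that none of $i,i+2,i+4$ is branching. Then $a_{i+4}=a_{i+1}$, so $i+2$ is fresh by \eqref{eq:fresh}. Repeating this gives $a_{i+6}=a_{i+3}$ and $a_{i+8}=a_{i+5}$. Now $a_{i+6}=a_{i+3}\ne a_{i+2}$ and (b) fails at $i$, so $a_{i+5}=a_i$. In the same way $a_{i+7}=a_{i+2}$, because (b) fails at $i+2$. Thus $a_i,\dots,a_{i+7}$ cancel in pairs, which is again impossible. This proves the first statement.

Let $i$ be branching. By (P1), (P2) and freshness, none of the vertices
\[z_i=x_i^{a_{i+3}},\qquad z_i^{a_i}=x_{i-1}^{a_{i+3}},\qquad z_i^{a_{i+1}}=x_{i+1}^{a_{i+3}}\]
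is in $S$. In case (a) we take $z_i^{a_{i+2}}=x_{i+3}^{a_{i+1}}$ as the third neighbor. It is outside $S$ because $a_{i+1}\notin\{a_{i+3},a_{i+4}\}$. In case (b) we take $z_i^{a_{i+5}}=x_{i+5}^{a_{i+2}}$. It is outside $S$ because $a_{i+2}\ne a_{i+5}$ by (P3) and $a_{i+2}\ne a_{i+6}$. It differs from the first two neighbors because $a_{i+5}\ne a_i$ and $a_{i+5}\ne a_{i+4}=a_{i+1}$.
\end{proof}

We can now deduce the main theorem with a second application of Lemma~\ref{keylemma}.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Deleting a vertex from an induced cycle leaves an induced path. So it is enough to rule out an induced path $S$ with $|S|\ge(\frac12-10^{-5})2^n-1$. Define $T$ and $W$ with $\Delta=2$. By Lemma~\ref{partition},
\begin{equation}\label{eq:W}
|W|\le\left(8\cdot10^{-5}+o(1)\right)2^n.
\end{equation}
Let $U$ be given by Lemma~\ref{separation}. We will repeatedly use the following restatement of its defining property.
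\begin{quote}
$(*)$\quad A vertex outside $S$ that has a neighbor in $S\setminus U$ and a neighbor in $T\setminus U$ belongs to $T$.
\end{quote}
Let $V$ consist of $W$, the vertices of $U\cap T$, and the neighbors in $T$ of the vertices of $U\cap T$. Since $T$ induces a subgraph of maximum degree at most $2$, we have $|V|\le|W|+3|U\cap T|$.

We first find many pairs with a common neighbor in $V$. Call a branching index $i$ \emph{usable} if none of $x_{i-1},\dots,x_{i+5}$ is in $U$. For such an $i$, we claim that the common neighbor $y=x_{i+1}^{a_{i+3}}$ of $x_{i+1}$ and $x_{i+3}$ lies in $V$. Suppose not. As $y\notin S$, it follows that $y\in T\setminus U$. The vertex $z_i$ is adjacent to both $y$ and $x_i$, so $z_i\in T$ by $(*)$. Furthermore $z_i\notin U$, since otherwise $y\in V$. Applying $(*)$ to the three neighbors of $z_i$ from Lemma~\ref{branching} shows that they all lie in $T$. This contradicts Lemma~\ref{partition} and proves the claim.

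Divide the indices into blocks of eleven consecutive indices, and choose a branching index $i$ among the first nine of each block. The resulting pairs $\{x_{i+1},x_{i+3}\}$ are disjoint. Each vertex of $U\cap S$ prevents at most two chosen indices from being usable. So the number $p$ of chosen usable indices satisfies
\begin{equation}\label{eq:pairs}
p\ge\frac{|S|}{11}-2|U\cap S|-O(1).
\end{equation}

Next we verify the hypothesis of Lemma~\ref{keylemma}. Let $X$ be the set of vertices $x_j$ with $x_{j-1},x_{j+1}\notin U$. Give $x_j\in X$ the label $\{a_j,a_{j+1}\}$, and declare $x_j^k$ exceptional for $x_j$ when $k\in\{a_{j-1},a_j,a_{j+1},a_{j+2}\}$. Suppose that $z=x_j^k$ is neither exceptional for $x_j$ nor in $V$. Then $z\in T\setminus U$. By (P1) its neighbors $z^{a_j}=x_{j-1}^k$ and $z^{a_{j+1}}=x_{j+1}^k$ are outside $S$, so they lie in $T$ by $(*)$. As $z$ has at most two neighbors in $T$, the label of $x_j$ is exactly the set of directions from $z$ into $T$. In particular, the label is determined by $z$. Consequently, if two vertices of $X$ have different labels, then each of their common neighbors is in $V$ or is exceptional for one of them.

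For a usable index $i$, the vertices $x_{i+1}$ and $x_{i+3}$ are in $X$, and their labels differ by (P2). Assign each label independently and uniformly to one of two classes. For some outcome, the resulting partition $X=A\cup B$ splits at least $p/2$ of our pairs. Lemma~\ref{keylemma} with $r=4$ gives $p\le24|V|$. Combining this with \eqref{eq:pairs} and $|U|\le7|W|$, we get
\[\frac{|S|}{11}\le24|W|+72|U\cap T|+2|U\cap S|+O(1)\le528|W|+O(1).\]
By \eqref{eq:W} this yields $|S|\le(0.46464+o(1))2^n$, a contradiction for large $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{keylemma}}\label{keyproof}
We may assume that $m\ge1$. A \emph{wedge} is a triple $(s,y,t)$ in which $y\in V$ is a common neighbor of $s\in A$ and $t\in B$. We write $y'=y+s+t$ for the other common neighbor. Consider the probability distributions on wedges under which no vertex occurs as $s$ or as $t$ with probability greater than $1/m$. They form a compact set, and the $m$ disjoint pairs show that this set is nonempty. Let $P$ be a member of it with maximum entropy. Maximality has two consequences.
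\begin{enumerate}
\item[(i)] \emph{The vertices $s$ and $t$ are conditionally independent given $y$.} Indeed, since $A\cap B=\emptyset$, the distribution $P(y)P(s\mid y)P(t\mid y)$ is also supported on wedges. It has the same marginals as $P$, and it has larger entropy unless it equals $P$.
\item[(ii)] \emph{If $(s,y,t)$ is a wedge with $y'\in V$, then $P(s,y,t)=P(s,y',t)$.} Otherwise we could increase the entropy by averaging these two probabilities, which does not change the marginals of $s$ and $t$.
\end{enumerate}

Let $\rho$ be the probability that $y'\in V$. If $y'\notin V$, then $y'$ is exceptional for $s$ or for $t$. Once $s$ and $y$ are fixed, there are at most $r$ choices of $t$ that make $y'$ exceptional for $s$. By (i), each of these wedges has probability
\[P(s\mid y)P(y,t)\le\frac{P(s\mid y)}{m}.\]
Summing over $s$ and $y$, we find that $y'$ is exceptional for $s$ with probability at most $r|V|/m$. The same holds for $t$, so
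\begin{equation}\label{eq:rho}
(1-\rho)m\le2r|V|.
\end{equation}
If $\rho=0$ we are done. Otherwise let $P^*$ be the distribution $P$ conditioned on the event $y'\in V$. For the rest of the proof, the entropy $\Ent$ and the expectation $\E$ are taken with respect to $P^*$.

No vertex occurs as $s$ or as $t$ with probability greater than $1/(\rho m)$ under $P^*$. Therefore
\begin{equation}\label{eq:marginals}
\Ent(s)\ge\log(\rho m)\qquad\text{and}\qquad\Ent(t)\ge\log(\rho m).
\end{equation}
Conditioning may destroy (i), but only to a limited extent. Let $I$ be the mutual information of $s$ and $t$ given $y$ under $P^*$, and let $\rho_y=P(y'\in V\mid y)$. On the support of $P^*$ we have
\[P^*(y)=\frac{P(y)\rho_y}{\rho}\qquad\text{and}\qquad P^*(s,t\mid y)=\frac{P(s\mid y)P(t\mid y)}{\rho_y}.\]
Mutual information is at most the relative entropy with respect to any product distribution. Together with Jensen's inequality, this gives
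\begin{equation}\label{eq:info}
I\le\E\log\frac{P^*(s,t\mid y)}{P(s\mid y)P(t\mid y)}=\E\log\frac1{\rho_y}\le\log\E\frac1{\rho_y}\le\log\frac1\rho.
\end{equation}

By (ii), the triples $(s,y,t)$ and $(s,y',t)$ have the same distribution under $P^*$. Also, given $s$ and $y$, each of $y'$ and $t$ determines the other. It follows that
\[\Ent(y\mid s)=\Ent(y'\mid s)\ge\Ent(y'\mid s,y)=\Ent(t\mid s,y)=\Ent(t\mid y)-I.\]
Symmetrically, $\Ent(y\mid t)\ge\Ent(s\mid y)-I$. We add these two inequalities and use the identity $\Ent(y\mid s)-\Ent(s\mid y)=\Ent(y)-\Ent(s)$, along with its counterpart for $t$. The result is
\[2\Ent(y)\ge\Ent(s)+\Ent(t)-2I.\]
Since $\Ent(y)\le\log|V|$, the bounds \eqref{eq:marginals} and \eqref{eq:info} now show that $\rho^2m\le|V|$. Hence $\rho m\le\sqrt{m|V|}$, and adding \eqref{eq:rho} gives the main inequality of the lemma. The numerical bounds follow by solving $u\le2r+\sqrt u$ for $u=m/|V|$. \qed

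\section{Subgraphs of bounded degree}
For Theorem~\ref{maintheorem} it was enough to understand the vertices within two steps of the snake. For larger degrees we will show that entire subcubes avoid $W$, so that the following theorem of Simon applies. We include its short proof. Given a $2$-coloring of a cube, call an edge \emph{sensitive} if its ends have different colors.

\begin{lemma}[Simon \cite{Simon}]\label{simon}
Suppose that $Q_q$ is $2$-colored so that each vertex is in at most $\Delta$ sensitive edges and each direction has a sensitive edge. Then $q\le\Delta4^{\Delta-1}$.
\end{lemma}
\begin{proof}
A sensitive edge remains sensitive when it is translated in a direction that is not sensitive at either of its ends. So the sensitive edges in one direction form a nonempty induced subgraph of $Q_{q-1}$ with minimum degree at least $q+1-2\Delta$. A subgraph of a cube with minimum degree $\delta$ has at least $2^\delta$ vertices. Counting all sensitive edges gives $q2^{q+1-2\Delta}\le\Delta2^{q-1}$.
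\end{proof}

It suffices to prove the first statement of Theorem~\ref{structuretheorem} in the following form: along any sequence with $n\to\infty$ and $|S|\ge(\frac12-o(1))2^n$, all but $o(2^n)$ vertices of $S$ lie in components of the stated kind. We call a set of size $o(2^n)$ \emph{negligible}. Implied constants may depend on $\Delta$. We will use Lemma~\ref{keylemma} through the next statement.

\begin{lemma}\label{cleaning}
Let $V\subseteq Q_n$ be negligible. Suppose that the vertices outside $V$ are labeled so that only $O(2^n)$ edges join two vertices outside $V$ with different labels. Then there is a negligible set $Z$ such that, for every $y\in V$, all neighbors of $y$ outside $V\cup Z$ have the same label.
\end{lemma}
\begin{proof}
Choose an integer $K\to\infty$ so slowly that $K|V|=o(2^n)$. For $x\notin V$, declare a neighbor exceptional if it is outside $V$ and its label differs from that of $x$. The set $Z_0$ of vertices with more than $K$ exceptional neighbors has size $O(2^n/K)$.

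Among the vertices outside $V\cup Z_0$, take a maximal family of disjoint pairs such that each pair has two different labels and a common neighbor in $V$. Say there are $p$ pairs. As before, we can divide the labels into two classes so that at least $p/2$ pairs are split. Let $A$ and $B$ be the corresponding parts of $Q_n\setminus(V\cup Z_0)$. If $s\in A$ and $t\in B$ have a common neighbor outside $V$, then its label differs from that of $s$ or that of $t$. So Lemma~\ref{keylemma} applies and gives $p\le8K|V|$. Let $Z$ consist of $Z_0$ and the vertices in the $p$ pairs. The conclusion follows from the maximality of the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structuretheorem}]
Let $T$, $W$ and $U$ be as in Lemmas~\ref{partition} and~\ref{separation}. Both $W$ and $U$ are negligible. We refer to $S$ and $T$ as the two \emph{sides}. Let $\Gamma$ be the graph on $S\cup T$ formed by the edges of $Q_n$ that have both ends on the same side. Its maximum degree is at most $\Delta$.

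Set $q=\Delta4^{\Delta-1}$ and $h=2^q$. For $x\in S\cup T$, let $D_j(x)$ be the set of directions used by the walks in $\Gamma$ of length at most $j$ that start at $x$. There is a constant $r=r(\Delta)$ with $|D_{h+1}(x)|\le r$ for all $x$. Let $G$ be the set of vertices of $S\cup T$ whose distance from $U$ in $\Gamma$ is greater than $h$. The complement of $G$ is negligible. We label each $x\in G$ by $D(x)=D_h(x)$.

We first show that few edges change this label. Suppose that $x,x^k\in G$ and $k\notin D_{h+1}(x)$. Let $x=u_0,u_1,\dots,u_j$ be a walk in $\Gamma$ with $j\le h$. We claim that $u_0^k,\dots,u_j^k$ all lie on the side opposite to $x$, so that they form a walk in $\Gamma$. None of them lies on the side of $x$, because $k\notin D_{h+1}(x)$. It remains to see that none lies in $W$. This is clear for $u_0^k$. If it holds for $u_0^k,\dots,u_i^k$ with $i<j$, then $u_i^k$ and $u_{i+1}$ are on opposite sides. Neither of them is in $U$, as $x^k,x\in G$. By Lemma~\ref{separation}, their common neighbor $u_{i+1}^k$ is not in $W$. This proves the claim, and it follows that $D(x)\subseteq D(x^k)$. By symmetry, $D(x)=D(x^k)$ unless $k\in D_{h+1}(x)\cup D_{h+1}(x^k)$. So at most $r2^n$ edges inside $G$ join different labels.

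By Lemma~\ref{cleaning} there is a set $X\subseteq G$, with negligible complement, such that for each $y\notin G$ all neighbors of $y$ in $X$ have the same label. Define $D(y)$ to be that label, or $\emptyset$ if $y$ has no neighbor in $X$. Now every vertex of $Q_n$ has a label of size at most $r$. If $x\in X$ and $D(x^k)\ne D(x)$, then $x^k\in G$. Hence
\begin{equation}\label{eq:changes}
\left|\{(x,k):x\in X,\ D(x^k)\ne D(x)\}\right|\le2r2^n.
\end{equation}

Let $C(x)$ be the subcube through $x$ spanned by the directions in $D(x)$. Our aim is to show that $C(x)\subseteq X$ for almost every $x$. Define
\[V_0=\bigcup_{y\notin X}C(y)\qquad\text{and}\qquad R(z)=\bigcup_{x\in X:\ z\in C(x)}D(x).\]
The set $V_0$ is negligible and contains the complement of $X$. Also $\sum_z|R(z)|\le r2^r2^n$.

We check that the labels $R(z)$ satisfy the hypothesis of Lemma~\ref{cleaning} outside $V_0$. Suppose that $z,z^k\notin V_0$ and $R(z)\not\subseteq R(z^k)$. Choose $x\in X$ with $z\in C(x)$ and $D(x)\not\subseteq R(z^k)$. If $D(x^k)=D(x)$, then $z^k\in C(x^k)$. Since $z^k\notin V_0$, this forces $x^k\in X$, and then $D(x)\subseteq R(z^k)$, a contradiction. So the pair $(x,k)$ is counted in \eqref{eq:changes}. Each such pair accounts for at most $2^r$ edges $zz^k$. Thus only $O(2^n)$ edges join two vertices outside $V_0$ with different labels $R$.

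Now define inductively
\[V_{i+1}=V_i\cup\{z:z^c\in V_i\text{ for some }c\in R(z)\}.\]
We claim that $V_0,\dots,V_r$ are all negligible. Suppose that $V_i$ is negligible, and let $Z$ be given by Lemma~\ref{cleaning} for $V_i$ and the labels $R$. Choose $K\to\infty$ with $K|V_i|=o(2^n)$. The vertices with $|R(z)|>K$ form a negligible set. Map each $z\in V_{i+1}\setminus(V_i\cup Z)$ with $|R(z)|\le K$ to a vertex $y=z^c\in V_i$ with $c\in R(z)$. All preimages of a given $y$ have the same label, and each of them is obtained from $y$ by flipping a coordinate in that label. So $y$ has at most $K$ preimages, and $V_{i+1}$ is negligible.

Finally, let $x\in S\setminus V_r$. Then $x\in X$, so $R(z)\supseteq D(x)$ for every $z\in C(x)$. By induction on $j$, the vertices of $C(x)$ at distance $j$ from $x$ lie outside $V_{r-j}$. As $C(x)$ has dimension at most $r$, it avoids $V_0$, and in particular $C(x)\subseteq S\cup T$. Color $C(x)$ as in Section~2, so that the sensitive edges are exactly its edges in $\Gamma$. Every direction in $D(x)$ has a sensitive edge in $C(x)$. Lemma~\ref{simon} therefore gives $|D(x)|\le q$, and $C(x)$ has at most $h$ vertices.

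If the component of $x$ in $S$ were not contained in $C(x)$, then a shortest path in $S$ from $x$ to a vertex outside $C(x)$ would have at most $h$ edges. All of its directions would belong to $D(x)$, so it could not leave $C(x)$. Hence the component of $x$ is contained in $C(x)$, which proves the first statement. For the second, take $\epsilon=1/4$, assume without loss of generality that $\eta<1/4$, and set $c(\Delta)=\eta$.
\end{proof}

\section{Closing remarks}
Theorem~\ref{maintheorem} shows that the volume bound, which gives the exact answer for complexes of fixed dimension on many vertices, gives the wrong first-order term for the cross-polytope. We have not tried to optimize the constant $10^{-5}$, and we do not expect it to be close to the truth. Determining the limiting density of the longest snakes remains open.

The dimension of the subcubes in Theorem~\ref{structuretheorem} must be exponential in $\Delta$. To see this, let $f$ be the address function, in which $\Delta-1$ address bits select the output from among $2^{\Delta-1}$ other bits. For large $n$, the set of $x\in Q_n$ whose parity equals $f(x)$ has density exactly $\frac12$ and induces a subgraph of maximum degree at most $\Delta$. Each of its components uses all of the $2^{\Delta-1}+\Delta-1$ relevant directions. The theorem also has to allow the subcube to depend on the component. The layers of the cube can be divided into many bands of comparable size, separated by a negligible set, and a different choice of relevant coordinates can be made in each band. It would be interesting to find the best dependence of $c(\Delta)$ on $\Delta$.

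One can ask the same question for other complexes whose dimension grows with the number of vertices. A natural next case is that of balanced complexes with a fixed number $k\ge3$ of vertices of each color. These correspond to induced paths in a Cartesian power of $K_k$, and the volume bound there is asymptotically a $1/k$ fraction of the vertices. Our argument treats $S$ and most of its complement symmetrically, which is special to $k=2$, and we do not know whether the volume bound is asymptotically sharp for any fixed $k\ge3$.

\end{document}
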